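\documentclass[twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}


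\begin{document}

\title[Stable blowup for supercritical NLS systems on $\T^3$]{Failure of almost sure global well-posedness for energy supercritical Schr\"odinger systems on $\T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every energy supercritical power $p>5$ we construct a defocusing Schr\"odinger system on the three-dimensional torus for which a non-empty open set of $H^2$ data blows up in finite time. The potential is positive, phase invariant and homogeneous of degree $p+1$. There is no force, and the data have no symmetry. Almost sure global well-posedness therefore fails for every measure with full support in some $H^s$, $s\ge2$, and in particular for the usual Gaussian measures. For $p=27$ the nonlinearity can be taken arbitrarily close to the pure power $|u|^{p-1}u$. The proof makes a self-similar blowup stable by a feedback encoded in the Hessian of the potential, and requires no computation of a spectrum.

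\medskip
\noindent\textbf{R\'esum\'e}: Pour toute puissance $p>5$, nous construisons un syst\`eme de Schr\"odinger d\'efocalisant sur le tore de dimension trois pour lequel un ouvert non vide de donn\'ees $H^2$ explose en temps fini. L'existence globale presque s\^ure est donc fausse pour toute mesure de support plein dans $H^s$, $s\ge2$. Pour $p=27$, la non-lin\'earit\'e peut \^etre choisie arbitrairement proche de la puissance pure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
This paper is about the Schr\"odinger system
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\nabla F(u),\qquad u(t,x)\in\C^n,\quad x\in\T^3=(\R/2\pi\Z)^3 .
\end{equation}
Adapting the terminology of Tao \cite{tao}, we call $F$ a \emph{defocusing potential of order $p$} if it is smooth and positive on $\C^n\setminus\{0\}$ and
\begin{equation}\label{hom}
F(\zeta z)=|\zeta|^{p+1}F(z)\qquad(\zeta\in\C,\ z\in\C^n).
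\end{equation}
The model is $F(z)=|z|^{p+1}/(p+1)$, which gives the nonlinearity $|u|^{p-1}u$. Every such system conserves the mass $\int|u|^2$ and the positive energy
\[
\int_{\T^3}\Big(\frac12|\nabla u|^2+F(u)\Big)dx .
\]
It has the same space-time, phase and scaling symmetries as the scalar equation. The critical exponent is $s_c=\frac32-\frac2{p-1}$, so the energy supercritical range is $p>5$. In this range $F$ is of class $C^6$ on $\C^n$, and \eqref{NLS} is locally well-posed in the algebra $H^2(\T^3)$. We write $T(u_0)$ for the forward lifespan of the solution with datum $u_0$.

The scalar cubic and quintic equations on $\T^3$ are globally well-posed \cite{bourgain93,IP}. For $p>5$, Sy \cite{sy} constructed invariant measures on $H^s(\T^3)$, $s\geq2$, for which almost every solution is global. His argument combines the fluctuation-dissipation method \cite{KS} with the globalization scheme of Bourgain \cite{bourgain94}. It has been carried over to the ball and to compact manifolds \cite{syyu,GLS}. Its main inputs are the two conservation laws and the local theory.

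These measures come from a compactness argument, and little is known about their supports. One would like the same conclusion for a measure that is given in advance and charges every open set, such as the law of
\begin{equation}\label{gauss}
u_0^\omega(x)=\sum_{k\in\Z^3}\frac{g_k(\omega)}{(1+|k|^2)^{\alpha/2}}\,e^{ik\cdot x},
\end{equation}
where the $g_k$ are independent standard Gaussian vectors of $\C^n$; see the open problems in \cite{DNY}. Behind this lies the question whether singularities of a defocusing equation in three dimensions are necessarily exceptional. We show that, in the class \eqref{hom}, they are not, whatever the supercritical power.

\subsection{Blowup for defocusing Schr\"odinger equations}
Tao \cite{tao} proved that for each supercritical pair $(d,p)$ some defocusing system on $\R^d$, with a smooth compactly supported force, has a solution that blows up. For the scalar equation, Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} obtained blowup for several pairs with $d\ge5$. Cao-Labora, G\'omez-Serrano, Shi and Staffilani \cite{CGSS} gave a non-radial version on $\T^8$. Dimension three was reached by Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS}, who constructed a radial self-similar profile for $p=27$ with computer assistance. These works produce a single solution or a family of finite codimension, which is compatible with almost sure global existence.

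To our knowledge, the only open set of blowup data known for a defocusing Schr\"odinger equation is the one in the preprint \cite{OAI}. It concerns the scalar equation on $\T^{12}$, with a large odd power and data in $H^k$ for some $k>8$. The failure of almost sure global existence for smooth Gaussian data on $\T^{12}$ is deduced there. The proof rests on a certified count of the eigenvalues of a limiting problem in dimension twelve.

\subsection{The methodology of the paper}
A self-similar solution $U$ has finitely many unstable directions. The difficulty in proving stability is to show that all of them come from symmetries. We do not try to count the other ones. We remove them.

The starting point is that the equation for $U$ involves only $\nabla F(U)$, whereas the linearized equation involves $\nabla^2F(U)$. The Hessian is determined by $U$ on the six vectors $U$, $iU$, $\partial_tU$, $\partial_jU$. On their orthogonal complement it can be changed freely without changing $U$, and we use this freedom as a control. The argument has four parts.

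\begin{enumerate}
\item We construct a discretely self-similar field $U$ that satisfies the local conservation laws. Here we follow the method of Tao \cite{tao}: solve the conservation laws, apply the Nash embedding theorem, and read off the potential at the end. We give a complete construction because we need two further properties. The derivatives of $U$ of order at most two are linearly independent, and the period of $U$ can be multiplied by any integer through a small perturbation.
\item The first property implies that the only linearized solutions which the control cannot see are those generated by the symmetries. It also implies that the control acts on every adjoint mode.
\item We add components in which $U$ vanishes. A first coupling records the perturbation in these components. A second one, at a later time, sends the record back so as to cancel exactly all the growing and slowly decaying modes. This operation excites the rapidly decaying modes and the auxiliary components. We therefore apply it rarely, and we use several groups of auxiliary components in turn. This is where the long period is needed.
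\item We transfer the linear decay to the $H^2$ level on large tori by local smoothing, and we obtain a trapping region for the nonlinear flow.
\end{enumerate}

Acting on a finite-dimensional unstable part is a classical idea in control theory \cite{triggiani}. Changing the derivative along an orbit while keeping the orbit is familiar from Franks' lemma \cite{franks}. The reduction to finitely many modes by a high order energy estimate is standard in this subject \cite{MRRS,BCGS}, and the passage from the whole space to expanding tori is also a step of \cite{OAI}. The main new point is that a stabilizing feedback can be realized by a local, autonomous, Hamiltonian nonlinearity satisfying \eqref{hom}.

\subsection{Main results}
\begin{thm}\label{main}
Let $p>5$ be a real number. There are an integer $n$, a defocusing potential $F$ of order $p$ on $\C^n$, and a non-empty open set $\cU\subset H^2(\T^3;\C^n)$ with the following properties.
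\begin{enumerate}
\item\label{m1} For every $u_0\in\cU$, the lifespan $T=T(u_0)$ of the solution of \eqref{NLS} is finite, and
\[
C^{-1}(T-t)^{-\frac1{p-1}}\le\|u(t)\|_{L^\infty}\le C(T-t)^{-\frac1{p-1}}\qquad(0\le t<T).
\]
\item\label{m2} Let $s\ge2$ and let $\mathbb P$ be a Borel probability measure on $H^s$ with full support. Then
\[
\mathbb P\big(T(u_0)\le\delta\big)>0\qquad\text{for every }\delta>0 .
\]
In particular this holds for the Gaussian data \eqref{gauss}, for every $\alpha>\frac72$.
\item\label{m3} The smooth elements of $\cU$ are dense in $H^s$ for every $s<s_c$.
\item\label{m4} The same conclusions hold, with the same set $\cU$, for all defocusing potentials of order $p$ that are close enough to $F$ in $C^3$ of the unit sphere.
\end{enumerate}
\end{thm}

For this system, any measure that gives almost sure global well-posedness in $H^2$ has a support disjoint from $\cU$. In particular no invariant measure has full support. By \eqref{m4}, the potential can be taken real analytic away from the origin.

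The next result shows that the phenomenon occurs arbitrarily near the pure power equation.

\begin{thm}\label{near}
Let $p=27$ and $\delta>0$. In Theorem \ref{main} one can choose $n$ and $F$ so that
\[
\big|\nabla F(z)-|z|^{p-1}z\big|\le\delta|z|^p\qquad\text{for all }z\in\C^n .
\]
\end{thm}

Theorem \ref{near} uses the existence of the profile of \cite{BCGS}, but nothing about its spectrum. Theorem \ref{main} uses no computer-assisted result.

\begin{rmq}
The number $n$ is not explicit. It depends on $p$, and on $\delta$ in Theorem \ref{near}. We do not decide whether almost sure global well-posedness holds for the scalar equation on $\T^3$. Our results say that it cannot follow from the positivity of the energy, the conservation laws and the symmetries alone. For $p=27$, it cannot follow from an argument that also applies to vector-valued solutions and tolerates a small relative error in the nonlinearity, uniformly in $n$.
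\end{rmq}

\subsection{Organization of the paper}
Section \ref{S2} constructs the self-similar field and the potentials attached to it. Section \ref{S3} studies the linearized equation, and Section \ref{S4} stabilizes it. In Section \ref{S5} the linear estimate is transferred to large tori. Theorem \ref{main} is proved in Section \ref{S6} and Theorem \ref{near} in Section \ref{S7}.

\subsection*{General notations}
We use the real inner product $(z,z')=\operatorname{Re}\sum z_j\bar z'_j$ on $\C^n$. Gradients, Hessians, transposes and orthogonality refer to it, and it is always taken pointwise. Linear maps are real-linear, and spectra are those of the complexifications. The $L^2$ norm is $\|\cdot\|$. Greek indices run over $0,\dots,3$, with $\partial_0=\partial_t$. Repeated spatial indices are summed from $1$ to $3$. We set
\[
a=\frac2{p-1}\in\Big(0,\frac12\Big),\qquad c=(p+1)a=2+2a\in(2,3),\qquad (\Sigma_\lambda f)(x)=\lambda^{-a}f(x/\lambda).
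\]
On $\cH=\big((-\infty,0]\times\R^3\big)\setminus\{(0,0)\}$ we put
\[
R=(|x|^2-t)^{1/2},\qquad y=x/R,\qquad q=-t/R^2=1-|y|^2 .
\]
The map $(\log R,y)$ is a diffeomorphism from $\cH$ onto the product of $\R$ and the closed unit ball. Let $D_\lambda(t,x)=(\lambda^2t,\lambda x)$. For $\lambda>1$ the quotient $\cH/D_\lambda$ is a compact manifold with boundary. We denote by $\cS^\kappa_\lambda$ the space of functions $f$ that are smooth on $\cH$, up to $t=0$, and satisfy $f\circ D_\lambda=\lambda^\kappa f$. They obey $|\partial_t^j\partial_x^\alpha f|\lesssim R^{\kappa-2j-|\alpha|}$. Finally $\cS^\kappa=\bigcap_{\lambda>1}\cS^\kappa_\lambda$.

\section{Self-similar fields and their potentials}\label{S2}

\begin{defi}
A \emph{balanced pair} of ratio $\lambda$ consists of a nowhere vanishing $U\in\cS^{-a}_\lambda$, with values in some $\C^n$, and a positive $\Phi\in\cS_\lambda^{-c}$, such that $N=(i\partial_t+\Delta)U$ satisfies
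\begin{equation}\label{bal}
(N,iU)=0,\qquad (N,U)=(p+1)\Phi,\qquad (N,\partial_\mu U)=\partial_\mu\Phi .
\end{equation}
The pair is \emph{free} if the fifteen vectors $\partial^\alpha_{t,x}U$, $|\alpha|\le2$, are linearly independent over $\C$ at every point of $\cH$. It is \emph{embedded} if $U$ induces an embedding of $\cH/D_\lambda$ into $\C P^{n-1}$.
\end{defi}

The identities \eqref{bal} are necessary for the existence of a potential with $F(U)=\Phi$ and $\nabla F(U)=N$. We shall see that they are sufficient when the pair is embedded.

\begin{prop}\label{field}
For every $\lambda>1$ there is a free and embedded balanced pair $(U,\Phi)$ of ratio $\lambda$, with values in some $\C^{n_0}$, that has the following property. For every integer $\ell\ge1$ there are fields $U_\varepsilon$, smooth in $\varepsilon$ near $0$, such that $U_0=U$, the pair $(U_\varepsilon,\Phi)$ is balanced and free of ratio $\lambda^\ell$, and it is embedded for this ratio when $\varepsilon\ne0$.
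\end{prop}

\subsection{The conservation laws}
Given $U$, set
\begin{equation}\label{gram}
\rho=|U|^2,\qquad J_\mu=(iU,\partial_\mu U),\qquad G_{\mu\nu}=(\partial_\mu U,\partial_\nu U),\qquad \tr G=G_{jj}.
\end{equation}
Since $\partial_tJ_k-\partial_kJ_0=2(i\partial_tU,\partial_kU)$, we have
\begin{align*}
(N,iU)&=\tfrac12\partial_t\rho+\partial_jJ_j, & (N,\partial_kU)&=\tfrac12(\partial_tJ_k-\partial_kJ_0)+\partial_jG_{jk}-\tfrac12\partial_k\tr G,\\
(N,U)&=-J_0+\tfrac12\Delta\rho-\tr G, & (N,\partial_tU)&=\partial_jG_{0j}-\tfrac12\partial_t\tr G .
\end{align*}
Hence \eqref{bal} is equivalent to the system
\begin{gather}
\partial_t\rho+2\partial_jJ_j=0,\qquad \partial_tJ_k+\partial_jS_{jk}=0,\qquad \partial_te=\partial_jG_{0j},\label{laws}\\
J_0=\tfrac12\Delta\rho-\tr G-(p+1)\Phi,\label{J0}
\end{gather}
where
\begin{equation}\label{stress}
S_{jk}=2G_{jk}+\big((p-1)\Phi-\tfrac12\Delta\rho\big)\delta_{jk},\qquad e=\tfrac12\tr G+\Phi .
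\end{equation}
The entry $G_{00}$ does not appear. We first solve this linear system with a very large matrix $(G_{jk})$.

\begin{lem}\label{cons}
For all small $\delta>0$ there is a solution $\rho\in\cS^{-2a}$, $J_k\in\cS^{1-c}$, $J_0,G_{jk},\Phi\in\cS^{-c}$, $G_{0k}\in\cS^{-1-c}$ of \eqref{laws}--\eqref{stress} such that $\Phi>0$, the matrix $(G_{jk})$ is symmetric, and
\begin{equation}\label{unif}
\rho\ge R^{-2a},\qquad |\partial_x^\alpha\rho|+R|\partial_x^\alpha J_k|\le CR^{-2a-|\alpha|}\ \ (|\alpha|\le2),\qquad (G_{jk})\ge C^{-1}\delta^{-1/4}R^{-c}I .
\end{equation}
The constant $C$ does not depend on $\delta$.
\end{lem}

\begin{proof}
{\bfseries Mass and momentum.} Let $\kappa=c-1\in(1,2)$ and $\Xi=R^{2-\kappa}/(2-\kappa)$. The matrix field
\[
A=(\Delta\Xi)I-\nabla^2\Xi=R^{-\kappa}\big[(2-\kappa|y|^2)I+\kappa\,y\otimes y\big]
\]
is divergence free in $x$, and $A\ge(2-\kappa)R^{-\kappa}I$. Fix a smooth non-increasing function $h$ on $[0,\infty)$ with $h(s)=s^{-1/2}$ for $s\ge1$, and put
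\[
\mathsf T=\delta^{-1/2}h(q/\delta)R^{-1}A\in\cS^{-c}.
\]
Then $\mathsf T\ge(2-\kappa)R^{-c}I$. Since $\nabla q=-2qy/R$, we have $|\partial_x^\alpha\mathsf T|\le C_\alpha\delta^{-1/2}R^{-c-|\alpha|}$. Where $q\ge\delta$ we have $\mathsf T=(-t)^{-1/2}A$, so $\dv\mathsf T$ is supported in $\{q\le\delta\}$.

For $f$ supported in this set, let $\cI f(t,x)=\int_{-\infty}^tf(t',x)\,dt'$. This function is supported in the same set. If $\delta\le\frac12$, the integration takes place on an interval of length at most $2\delta|x|^2$, on which $R$ is comparable to $|x|$. With $\Psi=R^{2-2a}/(2-2a)$, define
\begin{gather*}
\rho=\Delta\Psi+2\delta^{-1/4}\cI^2\dv\dv\mathsf T,\qquad (J_k)=-\tfrac12\nabla\partial_t\Psi-\delta^{-1/4}\cI\dv\mathsf T,\\
S=\tfrac12(\partial_t^2\Psi)I+\delta^{-1/4}\mathsf T .
\end{gather*}
The first two laws in \eqref{laws} hold. Relative to their natural powers of $R$, the terms containing $\mathsf T$ in $\rho$ and in $J_k$ are $O(\delta^{5/4})$ and $O(\delta^{1/4})$, together with their spatial derivatives. Moreover $\Delta\Psi=(3-2a|y|^2)R^{-2a}\ge2R^{-2a}$. This gives the first two bounds in \eqref{unif}.

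Let $\Phi\in\cS^{-c}$ be any radial function with $R^{-c}\le\Phi\le3R^{-c}$. We define $G_{jk}$ by \eqref{stress} and $J_0$ by \eqref{J0}. The last bound in \eqref{unif} then holds for small $\delta$, uniformly in $\Phi$.

{\bfseries Energy.} The function $e=\frac14\tr S+\frac38\Delta\rho-\frac{3p-7}4\Phi$ is radial, and $\partial_te\in\cS^{-c-2}$ is integrable in $x$ for $t<0$. We choose $\Phi$ so that its integral vanishes. Take a non-zero $\varphi\in C_c^\infty((1,2);[0,1])$ and
\[
\Phi=R^{-c}\big(2+\theta\varphi(q/\delta')\big),\qquad|\theta|\le1 .
\]
We have $\int R^{-c}\varphi(q/\delta')\,dx=\gamma(\delta')(-t)^{(3-c)/2}$, and $\gamma(\delta')\to\infty$ as $\delta'\to0$ because $c<3$. So, $\delta$ being fixed, we can choose $\delta'$ and $\theta$ such that $\int\partial_te\,dx=0$ at $t=-1$. By scaling, this holds for all $t<0$. Therefore
\[
G_{0j}:=x_j\int_0^1\partial_te(t,sx)s^2\,ds=-x_j\int_1^\infty\partial_te(t,sx)s^2\,ds .
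\]
The first expression is smooth for $t<0$ and has divergence $\partial_te$. The second is smooth for $x\neq0$, up to $t=0$. Thus $G_{0j}\in\cS^{-1-c}$.
\end{proof}

\subsection{Proof of Proposition \ref{field}}
We look for $U=\sqrt\rho\,V$, with $V\in\cS^0_\lambda$. The quantities \eqref{gram}, except $G_{00}$, are those of Lemma \ref{cons} if
\begin{equation}\label{gramV}
|V|=1,\qquad(iV,\partial_\mu V)=\frac{J_\mu}\rho,\qquad(\partial_\mu V,\partial_\nu V)=g_{\mu\nu}:=\frac{G_{\mu\nu}-\partial_\mu\sqrt\rho\,\partial_\nu\sqrt\rho}\rho,
\end{equation}
the last condition being required for $(\mu,\nu)\ne(0,0)$. By \eqref{unif}, we have $(g_{jk})\ge C^{-1}\delta^{-1/4}R^{-2}I$ for small $\delta$. We take $V=(V^1,V^2,V^3,0)$, where each block has squared length $\frac13$ and the last entry is a single zero component. Let $\sigma=2\pi\log R/\log\lambda$, so that $\sigma\circ D_\lambda=\sigma+2\pi$.

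{\bfseries The first block} is
\[
V^1=45^{-1/2}\big(e^{im\cdot(\sigma,y)}\big)_{m\in\N^4,\ |m|\le2},
\]
where $|m|$ is the sum of the entries of the multi-index $m$. A polynomial of degree at most two that vanishes at these fifteen points $m$ is zero. So the matrix $(m^\alpha)_{|m|,|\alpha|\le2}$ is invertible, and the derivatives of $V^1$ of order at most two in the coordinates $(\sigma,y)$ are independent over $\C$. This property is preserved by changes of coordinates and by multiplication by $\sqrt\rho$. Hence $U$ will be free. The functions $e^{i\sigma}$ and $e^{iy_k}$ are quotients of components of $V^1$, so $U$ will be embedded.

{\bfseries The second block} produces the missing current $A_\mu=J_\mu/\rho-(iV^1,\partial_\mu V^1)$. Choose a real $\chi\in C_c^\infty(-\pi,\pi)$ such that the functions $\chi_j=\chi(\sigma-\pi j)$, $j\in\Z$, satisfy $\sum\chi_j^2=1$. On the support of $\chi_j$, $R$ is comparable to $\lambda^{j/2}$. For large constants $K_0,K_1$, put
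\[
\vartheta_{0,j}=K_0\lambda^{-j}t,\qquad\vartheta_{k,j}=K_1\lambda^{-j/2}x_k,\qquad h_{\mu,j}=\frac{A_\mu}{2\,\partial_\mu\vartheta_{\mu,j}}\quad\text{(no summation)}.
\]
The sixteen components of $V^2$ are
\[
\sum_{j\equiv j_0\ (\mathrm{mod}\ 2)}\chi_j\Big(\frac1{24}\pm h_{\mu,j}\Big)^{1/2}e^{\pm i\vartheta_{\mu,j}},\qquad j_0\in\{0,1\},\quad 0\le\mu\le3 .
\]
The terms of each sum have disjoint supports, and $D_\lambda$ shifts $j$ by two. We choose $K_0$ and $K_1$ so that $|h_{\mu,j}|+R|\nabla_xh_{\mu,j}|\le\frac1{48}$ on the support of $\chi_j$. By \eqref{unif}, $K_1$ can be taken independent of $\delta$. Then $V^2\in\cS^0_\lambda$, $|V^2|^2=\frac13$ and $(iV^2,\partial_\mu V^2)=A_\mu$. Since $\vartheta_{0,j}$ does not depend on $x$, we also have $|\nabla_xV^2|\le C/R$, with $C$ independent of $\delta$.

{\bfseries The third block} is real, so it carries no current. For $(\mu,\nu)\neq(0,0)$ let
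\[
g'_{\mu\nu}=g_{\mu\nu}-(\partial_\mu V^1,\partial_\nu V^1)-(\partial_\mu V^2,\partial_\nu V^2).
\]
Fix $\delta$ so small that $(g'_{jk})\ge R^{-2}I$, and set $g'_{00}=K_2R^{-4}$. For large $K_2$, the tensor $g'$ is a Riemannian metric on $\cH/D_\lambda$. We view this manifold as a compact subset of a four-dimensional torus and extend the metric. The Nash embedding theorem \cite{nash} then gives a smooth map $f:\cH/D_\lambda\to\R^d$, for some $d$, that induces $g'$. Let $V^3$ have the components $b\cos(f_l/b)$ and $b\sin(f_l/b)$, $1\le l\le d$, where $b=(3d)^{-1/2}$. It induces $g'$ and has squared length $\frac13$. Thus \eqref{gramV} holds, and $(U,\Phi)$ is balanced.

{\bfseries The family $U_\varepsilon$.} Three components of $V^1$ are $45^{-1/2}e^{im\sigma}$, $m=0,1,2$. We replace them by $\gamma_m(\varepsilon)e^{im\sigma}$, and we replace the last component of $V$ by $\varepsilon e^{i\sigma/\ell}$. The numbers $\gamma_m(\varepsilon)>0$ are defined by the Vandermonde system
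\[
\sum_{m=0}^2\Big(\gamma_m(\varepsilon)^2-\frac1{45}\Big)m^l+\varepsilon^2\ell^{-l}=0,\qquad l=0,1,2 .
\]
This leaves all the quantities \eqref{gram} unchanged. So the new pair $(U_\varepsilon,\Phi)$ is balanced, of ratio $\lambda^\ell$, and it is free as before. For $\varepsilon\ne0$, the quotients of its components determine $e^{i\sigma/\ell}$ and $e^{iy_k}$, so it is embedded. \qed

\subsection{Prescribing the Hessian}
Let $(U,\Phi)$ be a free balanced pair of ratio $\lambda$. Let $\cT(t,x)$ be the real span of the six vectors $U$, $iU$, $\partial_\mu U$. Denote by $\Pi$ the orthogonal projection onto $\cT$, and put $\Pi^\perp=1-\Pi$. A field $B\in\cS^{-2}_\lambda$ of symmetric endomorphisms of $\C^n$ is called \emph{admissible} if
\begin{equation}\label{adm}
BU=pN,\qquad B(iU)=iN,\qquad B\,\partial_\mu U=\partial_\mu N .
\end{equation}

There is a canonical admissible field. Let $\mathsf K$ be the map defined by \eqref{adm} on $\cT$ and equal to zero on $\cT^\perp$. On $(\C\setminus\{0\})\times\cH$, the identities \eqref{bal} say that
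\[
\big(|\zeta|^{p-1}\zeta N,\,d(\zeta U)\big)=d\big(|\zeta|^{p+1}\Phi\big).
\]
Taking the exterior derivative at $\zeta=1$, we find that $\Pi\mathsf K$ is symmetric. It follows that
\[
B^0=\mathsf K+\mathsf K^{\top}-\Pi\mathsf K
\]
is admissible. So is $B^0+H$, for every symmetric $H\in\cS^{-2}_\lambda$ that vanishes on $\cT$. If we append zero components to $U$, then $B^0$ is extended by zero.

\begin{lem}\label{realize}
If $(U,\Phi)$ is free and embedded and $B$ is admissible, there is a defocusing potential $F$ of order $p$ such that $F(U)=\Phi$, $\nabla F(U)=N$ and $\nabla^2F(U)=B$ on $\cH$. In particular $U$ solves \eqref{NLS} on $\cH$.
\end{lem}

\begin{proof}
Fix a point of $\cH$ and let $w=(t,x)$ vary near it. If the point is on the boundary, we first extend $U,\Phi,N,B$ smoothly across $t=0$. For $\zeta\ne0$ and small $\nu\in\cT(w)^\perp$, the formula $z=\zeta(U(w)+\nu)$ defines coordinates on an open cone of $\C^n$. On this cone put
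\begin{equation}\label{Floc}
F_{\rm loc}(z)=|\zeta|^{p+1}\Big[\Phi(w)+(N(w),\nu)+\tfrac12(B(w)\nu,\nu)\Big].
\end{equation}
This function satisfies \eqref{hom}, and it is positive if the cone is thin. By \eqref{bal}, we have $\nabla F_{\rm loc}(\zeta U(w))=|\zeta|^{p-1}\zeta N(w)$ for $w\in\cH$. Differentiating this identity shows that $\nabla^2F_{\rm loc}(U)=B$ on $\cT$. By \eqref{Floc}, these two symmetric maps have the same quadratic form on $\cT^\perp$. So they are equal.

Since the pair is embedded, we can shrink the cone so that it meets $U(\cH)$ only along the sheet considered and its images under the powers of $D_\lambda$. By homogeneity, $F_{\rm loc}$ has the required $2$-jet at all these points. We glue finitely many such functions, and the function $|z|^{p+1}$ away from the image of $U$, by a partition of unity on $\C P^{n-1}$. The result is positive and has the same $2$-jet along $U$.
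\end{proof}

\section{The linearized equation}\label{S3}
In this section $(U,\Phi)$ is a free balanced pair of ratio $\lambda$ and $B$ is admissible. We study the equation
\begin{equation}\label{lin}
\cL w:=i\partial_tw+\Delta w-Bw=0,\qquad t<0,\quad x\in\R^3 .
\end{equation}

\subsection{Tangent solutions}
Let $\cZ$ be the twelve-dimensional real space spanned by
\begin{equation}\label{modes}
\partial_tU;\qquad\partial_jU;\qquad iU,\ \ (a+2t\partial_t+x\cdot\nabla)U,\ \ (x_j\partial_k-x_k\partial_j)U;\qquad(2t\partial_j-ix_j)U .
\end{equation}
The four groups belong to $\cS^{l-a}_\lambda$ with $l=-2,-1,0,1$ respectively. The span of the first three groups is denoted by $\cZ_0$.

\begin{lem}\label{rigid}
The elements of $\cZ$ solve \eqref{lin}. Conversely, let $I\subset(-\infty,0)$ be an open interval, and let $w$ be a distribution on $I\times\R^3$ with $\cL w=0$ and $\Pi^\perp w=0$. Then $w$ is the restriction of an element of $\cZ$.
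\end{lem}

\begin{proof}
Write $w=\zeta U+\xi^\mu\partial_\mu U$, with summation over $\mu$, where $\zeta=\alpha+i\beta$ and $\alpha,\beta,\xi^\mu$ are real distributions. By \eqref{adm}, $\cL(iU)=\cL(\partial_\mu U)=0$ and $\cL U=(1-p)N$. Hence
\begin{align*}
\cL w={}&(i\partial_t\zeta+\Delta\zeta)U+2\partial_j\zeta\,\partial_jU-(p-1)\alpha(i\partial_tU+\Delta U)\\
&+(i\partial_t\xi^\mu+\Delta\xi^\mu)\partial_\mu U+2\partial_j\xi^\mu\,\partial_j\partial_\mu U .
\end{align*}
Substitution shows that the fields \eqref{modes} are solutions.

Conversely, if $\cL w=0$, freeness implies that the coefficient of each derivative of $U$ vanishes. The second derivatives give
\[
\partial_j\xi^0=0,\qquad\partial_j\xi^k+\partial_k\xi^j=(p-1)\alpha\delta_{jk}.
\]
The coefficient of $\partial_tU$ gives $\partial_t\xi^0=(p-1)\alpha$, so $\alpha$ depends only on $t$. The coefficients of $\partial_kU$ and of $U$ then give
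\[
2\partial_k\beta=-\partial_t\xi^k,\qquad\partial_t\beta=0,\qquad\partial_t\alpha+\Delta\beta=0 .
\]
Since $\partial_k\xi^k=\frac32(p-1)\alpha$, we obtain $\big(1-\frac34(p-1)\big)\partial_t\alpha=0$. Thus $\alpha$ is constant and $\xi^0=(p-1)\alpha t+\text{const}$. The Killing equation yields
\[
(\xi^k)=\tfrac12(p-1)\alpha x+\Omega(t)x+b(t),
\]
with $\Omega$ antisymmetric. The field $(\partial_t\xi^k)=-2\nabla\beta$ is a gradient and does not depend on $t$. Therefore $\Omega$ is constant, $b$ is affine, and $\beta=-\frac12b'\cdot x+\text{const}$. This means that $w\in\cZ$.
\end{proof}

\subsection{The monodromy operator}
For an even integer $k\ge4$, let $X$ be the space of functions $w$ on $\R^3$ such that $\langle x\rangle^{j-k}\nabla^jw\in L^2$ for $0\le j\le k$. Test functions are dense in $X$. We have the Hardy inequalities
\[
\big\||x|^{-1}f\big\|\le2\|\nabla f\|,\qquad\|\langle x\rangle^{-\gamma}f\|\lesssim\|\langle x\rangle^{1-\gamma}\nabla f\|+\|f\|_{L^2(|x|<1)}\quad(\gamma\ge2).
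\]
They show that $X$ is a Hilbert space for the norm
\[
\|w\|_X^2=\|\nabla^kw\|^2+\|w\|^2_{L^2(|x|<1)} .
\]
The free flow preserves $\|\nabla^kw\|$. By Taylor's formula, $e^{it\Delta}w-\sum_{j<k/2}(it\Delta)^jw/j!$ has $L^2$ norm at most $|t|^{k/2}\|\nabla^kw\|$. So $e^{it\Delta}$ is a strongly continuous group on $X$. Multiplication by $B(t)$ is bounded on $X$, locally uniformly in $t<0$. Hence \eqref{lin} has an invertible propagator $W(t,t')$ on $X$. We define the \emph{monodromy operator}
\[
M=\Sigma_\lambda W(-\lambda^{-2},-1).
\]
By the scaling of $B$, we have $M^j=\Sigma_{\lambda^j}W(-\lambda^{-2j},-1)$. We identify solutions with their values at $t=-1$. Then $\cZ\subset X$, and $M$ multiplies the four groups in \eqref{modes} by $\lambda^2$, $\lambda$, $1$ and $\lambda^{-1}$.

Let $M_0$ be the same operator for the free equation. Since the norm of $X$ controls the supremum on the unit ball,
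\begin{equation}\label{freeX}
\|M_0^j\|_{X\to X}\le C\lambda^{-aj}.
\end{equation}
For the rest of this section we take $B=B^0$.

\begin{lem}\label{split}
There are $\Theta>\lambda$, an even $k\ge4$, a number $r\in(0,\frac1{4\Theta})$ and a finite rank projection $P$ on $X$, commuting with $M$, such that the range $E$ of $P$ contains $\cZ$ and
\[
\|M^j\|\le C(2\Theta)^j,\qquad\|M^j(1-P)\|\le Cr^j\qquad(j\ge0).
\]
\end{lem}

\begin{proof}
Let $\Theta=\lambda^{3/2-a}\exp\int_{-1}^{-\lambda^{-2}}\|B(t)\|_{L^\infty}dt$. This number does not depend on $k$, and $\|Mw\|\le\Theta\|w\|$ for $w\in L^2$.

The commutator $w\mapsto\nabla^k(Bw)-B\nabla^kw$ is compact from $X$ to $L^2$. Indeed it involves only the derivatives $\nabla^jw$ with $j<k$, and their coefficients are $O(\langle x\rangle^{j-k-2})$. Let $w_n\rightharpoonup0$ in $X$, with $\|w_n\|_X\le1$. The $L^2$ estimate for $\nabla^kW(t,-1)w_n$ and dominated convergence give
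\[
\limsup\|Mw_n\|_X\le\Theta\lambda^{-k}.
\]
So the essential spectral radius of $M$ is at most $\Theta\lambda^{-k}$. Choose $k$, and then $r$, such that $\Theta\lambda^{-k}<r<\frac1{4\Theta}$ and $M$ has no spectrum on the circle of radius $r$. Let $P$ be the spectral projection for the exterior of this circle. It has finite rank, and its range contains $\cZ$ because $r<\lambda^{-1}$.

It remains to see that no eigenvalue has modulus larger than $\Theta$. Let $P'$ be the spectral projection for such eigenvalues, and let $\Theta'>\Theta$ be smaller than all their moduli. For a test function $w$, both $M^jw$ and $M^j(1-P')w$ are $O(\Theta'^j)$ in $L^2$ of any ball. On the finite-dimensional range of $P'$, the $L^2$ norm on a large ball is a norm. Hence $M^jP'w=O(\Theta'^j)$, which forces $P'w=0$. By density, $P'=0$.
\end{proof}

A \emph{normal field at time $t$} is a function $\nu\in C_c^\infty(\R^3;\C^n)$ such that $\nu(x)\perp\cT(t,x)$ for all $x$. The next lemma is the dual form of Lemma \ref{rigid}.

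\begin{lem}\label{dual}
Let $\omega$ be a linear form on $E$, and set $\omega^t(f)=\omega\big(P\Sigma_\lambda W(-\lambda^{-2},t)f\big)$ for $f\in X$. Suppose that $\omega^t(i\nu)=0$ for all $t$ in an open interval $I\subset(-\infty,0)$ and all normal fields $\nu$ at time $t$. Then $\omega=0$.
\end{lem}

\begin{proof}
Define a distribution $v$ on $I\times\R^3$ by $\langle v,g\rangle=\int_I\omega^t(ig(t))\,dt$. For a test function $g$ we have $\frac d{dt}\omega^t(g(t))=-\omega^t(i\cL g(t))$, so $\langle v,\cL g\rangle=0$. The operator $\cL$ is formally symmetric, and hence $\cL v=0$. By hypothesis $\Pi^\perp v=0$. Lemma \ref{rigid} and continuity in $t$ give $Z\in\cZ$ such that
\[
\omega^t(ig)=\int(Z(t),g)\,dx\qquad(t\in I,\ g\in C^\infty_c(\R^3)).
\]
Suppose that $Z\neq0$, and let $Z_l\in\cS_\lambda^{l-a}$ be its non-zero component of highest degree in \eqref{modes}. By freeness, $Z_l(0,\cdot)$ is not identically zero. Choose $g\in C_c^\infty(\R^3\setminus\{0\})$ with $\int(Z_l(0),g)\,dx=1$. For $\varrho=\lambda^j\to\infty$, the functions $g_\varrho=\varrho^{k-3/2}g(\cdot/\varrho)$ are bounded in $X$, while
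\[
\int(Z(t),g_\varrho)\,dx=\varrho^{k+\frac32+l-a}(1+o(1))\to\infty .
\]
This contradicts the continuity of $\omega^t$ on $X$. So $Z=0$, and $\omega^t=0$ by density. Since $\Sigma_\lambda W(-\lambda^{-2},t)$ is invertible, $\omega=0$.
\end{proof}

\section{Stabilization by feedback}\label{S4}
Let $(U,\Phi)$ be any pair with the properties listed in Proposition \ref{field}. We keep the notations $W,M,X,P,E,\Theta,r$ attached to $B^0$ on $\C^{n_0}$. We shall append zero components to $U$. The first $n_0$ components of a solution are called its \emph{main part}, and the others are called \emph{auxiliary}. In the absence of a control, the auxiliary components solve the free equation.

\subsection{Exact cancellation of finitely many modes}
\begin{prop}\label{feedback}
There are an integer $n_1$ and a smooth field $H$ of symmetric endomorphisms of $\C^{n_0}\oplus\C^{n_1}$, compactly supported in $(-1,-\lambda^{-2})\times\R^3$ and vanishing on $\cT$, with the following property. Let $M_H$ be the operator defined as $M$, with $B^0+H$ in place of $B^0$. If $w\in E$ and $M_H(w,0)=(w',b')$, then $Pw'\in\cZ$.
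\end{prop}

\begin{proof}
If $H$ vanishes on $\cT$, then
\begin{equation}\label{MHZ}
M_H(Z,0)=(MZ,0)\qquad(Z\in\cZ).
\end{equation}
Write $E=\cZ\oplus E_1$. It suffices to obtain $Pw'=0$ for $w\in E_1$, and we may assume $E_1\neq0$.

Fix two open subintervals $I$ and $I'$ of $(-1,-\lambda^{-2})$, with $I$ strictly to the left of $I'$. A \emph{device} is a list $\mathbf d=(t,\nu,t',\nu',\beta)$, where $t\in I$, $t'\in I'$, $\beta\in\{1,i\}$, and $\nu,\nu'$ are $\C^{n_0}$-valued normal fields at times $t,t'$. It defines a linear map $\Gamma_{\mathbf d}:E_1\to E$ by
\begin{equation}\label{Gamma}
\Gamma_{\mathbf d}w=P\Sigma_\lambda W(-\lambda^{-2},t')\big[-i(\beta,b)\nu'\big],\qquad b=-ie^{i(t'-t)\Delta}(\nu,w(t)).
\end{equation}
Here $w(t)=W(t,-1)w$, and $(\nu,w(t))$ and $(\beta,b)$ are real functions of $x$.

{\bfseries Step 1: the maps $\Gamma_{\mathbf d}$ span $\operatorname{Hom}(E_1,E)$.} Let $(w_l)$ be a basis of $E_1$. Let $\omega_l$ be linear forms on $E$ such that $\sum_l\omega_l(\Gamma_{\mathbf d}w_l)=0$ for every device. We must show that all the $\omega_l$ vanish.

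Fix $t,\nu,t',\nu'$. Put $f_l=(\nu,w_l(t))$, and let $\tau_l$ be the real, compactly supported distribution $\varphi\mapsto\omega_l^{t'}(i\varphi\nu')$. Using both values of $\beta$, we get
\[
\sum_l\big\langle\tau_l,e^{i(t'-t)\Delta}f_l\big\rangle=0 .
\]
We may multiply $\nu$ and $\nu'$ by arbitrary real test functions. Therefore the distribution
\[
e^{\frac{i|x'-x|^2}{4(t'-t)}}\sum_l\tau_l(x')f_l(x)
\]
on $\R^3\times\R^3$ annihilates all products of test functions, and so it is zero. The exponential does not vanish, whence $\sum_l\tau_l\otimes f_l=0$. In particular
\[
\Big(\nu,\sum_l\omega^{t'}_l(i\nu')\,w_l(t)\Big)=0 .
\]
Keep $t'$ and $\nu'$ fixed, and let $t$ and $\nu$ vary. By Lemma \ref{rigid}, the solution $\sum_l\omega_l^{t'}(i\nu')w_l$ belongs to $\cZ\cap E_1=\{0\}$. Thus $\omega_l^{t'}(i\nu')=0$ for all $l$, $t'$ and $\nu'$. Lemma \ref{dual} gives $\omega_l=0$.

{\bfseries Step 2: instantaneous couplings.} Choose devices $\mathbf d_j=(t_j,\nu_j,t'_j,\nu'_j,\beta_j)$, $1\le j\le n_1$, such that the $\Gamma_{\mathbf d_j}$ form a basis of $\operatorname{Hom}(E_1,E)$. Let $(e_j)$ be the standard basis of $\C^{n_1}$. For $\nu\in\C^{n_0}$ and $e\in\C^{n_1}$, consider the symmetric map
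\[
H[\nu,e]\,z=(e,z)\nu+(\nu,z)e .
\]
The vectors $i\nu$ and $ie$ are orthogonal to $\nu$ and to $e$. Hence $(iH[\nu,e])^2=0$, and the flow of $\dot z=-iH[\nu,e]z$ at time one is $1-iH[\nu,e]$.

Let $\theta\in\R^{n_1}$. Start from $(w,0)$ at time $-1$, with $w\in E_1$, and follow the uncontrolled equation, with the following jumps. At time $t_j$ apply $1-iH[\nu_j,e_j]$, and at time $t'_j$ apply $1-iH[\theta_j\nu'_j,\beta_je_j]$. Jumps that occur at the same time are applied one after the other, in a fixed order.

The $j$-th auxiliary component is zero until its first jump. So this jump does not change the main part, and it gives that component the value $-i(\nu_j,w(t_j))$. The component then evolves freely, and at time $t_j'$ it equals the function $b$ of \eqref{Gamma}. The second jump adds $-i\theta_j(\beta_j,b)\nu'_j$ to the main part, and does not change the other auxiliary components. All first jumps precede all second jumps. Consequently the rescaled main part $w'$ at time $-\lambda^{-2}$ satisfies exactly
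\begin{equation}\label{affine}
Pw'=Mw+\sum_j\theta_j\Gamma_{\mathbf d_j}w .
\end{equation}
As a function of $\theta$, the right side is an affine bijection from $\R^{n_1}$ onto $\operatorname{Hom}(E_1,E)$.

{\bfseries Step 3: smoothing.} Let $\varphi\in C_c^\infty(0,1)$ have integral one. We replace each jump $1-iH[\nu,e]$ by the potential
\[
\eta^{-1}\varphi\Big(\frac{t-t_*}\eta\Big)H\big[\Pi^\perp(t,x)\nu(x),e\big].
\]
Here $t_*$ is within $O(\eta)$ of the time of the jump, and the intervals $[t_*,t_*+\eta]$ are disjoint and in the order chosen above. The sum $H_{\eta,\theta}$ of these potentials is smooth, compactly supported, symmetric, and zero on $\cT$.

On each of these intervals, write the Duhamel formula in the time variable $s=(t-t_*)/\eta$. The coefficients are bounded operators on $X$ that converge in norm to $\varphi(s)H[\nu,e]$, and $e^{i\eta s\Delta}$ tends strongly to the identity. So the propagator across the interval tends strongly to the jump, locally uniformly in $\theta$. Since $E_1$ is finite-dimensional, the continuous map $\theta\mapsto(w\mapsto Pw')$ defined by $H_{\eta,\theta}$ converges locally uniformly to the affine bijection \eqref{affine} as $\eta\to0$. By the Brouwer fixed point theorem, it has a zero $\theta$ when $\eta$ is small. We take $H=H_{\eta,\theta}$.
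\end{proof}

\subsection{Decay of all the modes}
We say that an admissible field is \emph{stable} if its monodromy operator has spectral radius less than one on $X/\cZ_0$.

\begin{prop}\label{stable}
There are integers $n\ge n_0$ and $\ell\ge1$ such that, for all small $\varepsilon$, the pair $(U_\varepsilon,\Phi)$ of ratio $\lambda^\ell$, extended by zero components to $\C^n$, has a stable admissible field $B_\varepsilon$. This field is smooth in $\varepsilon$.
\end{prop}

\begin{proof}
Fix $m\geq1$ such that $2\Theta\lambda^{-am}\le\frac12$. We append $m$ copies of $\C^{n_1}$, indexed by $\Z/m\Z$, so that $n=n_0+mn_1$. Let $K$ be a large integer and let $\ell=Km$. For $j\in\Z$, let $H_j$ be the field $\lambda^{2Kj}H\circ D_{\lambda^{Kj}}$, acting on the main part and on the copy of index $j$ modulo $m$. Then
\[
B=B^0+\sum_{j\in\Z}H_j
\]
is admissible for $(U,\Phi)$, regarded as a pair of ratio $\lambda^\ell$. Let $\cM$ be its monodromy operator.

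Consider a solution of \eqref{lin} whose datum at $t=-1$ has norm at most one in $X$. Take its value at time $-\lambda^{-2Kj}$ and apply $\Sigma_{\lambda^{Kj}}$. Let $w_j$ be the main part of the result, and let $b_j$ be its part in the copy of index $j$. If $(w_j',b_j')=M_H(w_j,b_j)$, then
\[
w_{j+1}=M^{K-1}w'_j,\qquad b_{j+m}=M_0^{Km-1}b_j' .
\]
Put $z_j=\dist_X(w_j,\cZ)+\|b_j\|_X$. By \eqref{MHZ} and Proposition \ref{feedback},
\[
\|(1-P)w'_j\|_X+\|b_j'\|_X\le Cz_j,\qquad\dist_X(Pw_j',\cZ)\le C\big(\|(1-P)w_j\|_X+\|b_j\|_X\big).
\]
Lemma \ref{split} and \eqref{freeX} now give, with constants independent of $K$,
\begin{gather*}
\|(1-P)w_{j+1}\|_X\le Cr^Kz_j,\qquad\|b_{j+m}\|_X\le C\lambda^{-aKm}z_j,\\
\dist_X(Pw_{j+1},\cZ)\le C(2\Theta)^K\big(\|(1-P)w_j\|_X+\|b_j\|_X\big).
\end{gather*}
We insert the first two bounds in the third. Since $2\Theta r$ and $2\Theta\lambda^{-am}$ are at most $\frac12$, we obtain
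\[
z_{j+1}\le C\,2^{-K}\max_{j-m\le l\le j}z_l\qquad(j\ge m).
\]
Fix $K$ such that $C2^{-K}\le\frac12$. Then $z_j$ decays exponentially, uniformly with respect to the datum. By \eqref{freeX}, at step $j\ge m$ all the auxiliary copies are bounded by $C\max_{j-m\le l\le j}z_l$. Hence some power of $\cM$ has norm at most $\frac12$ on $X/\cZ$.

Let $B^0_\varepsilon$, $\Pi_\varepsilon$ and $\cZ^\varepsilon$ be the objects attached to $U_\varepsilon$, and put
\[
B_\varepsilon=B_\varepsilon^0+\Pi_\varepsilon^\perp(B-B^0)\Pi_\varepsilon^\perp .
\]
This field is admissible for $(U_\varepsilon,\Phi)$, it is smooth in $\varepsilon$, and it equals $B$ at $\varepsilon=0$. As $\varepsilon\to0$, its monodromy operator $\cM_\varepsilon$ tends to $\cM$ in norm, and the basis \eqref{modes} of $\cZ^\varepsilon$ converges in $X$. So $\cM_\varepsilon$ has spectral radius less than one on $X/\cZ^\varepsilon$ for small $\varepsilon$. On $\cZ^\varepsilon/\cZ^\varepsilon_0$ it is the multiplication by $\lambda^{-\ell}$. Therefore $B_\varepsilon$ is stable.
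\end{proof}

We fix a small $\varepsilon\ne0$ and apply Lemma \ref{realize} to $(U_\varepsilon,\Phi)$ and $B_\varepsilon$. After renaming $U_\varepsilon$ as $U$ and $\lambda^\ell$ as $\lambda$, we have proved the following statement.

\begin{thm}\label{linthm}
For every $p>5$ there are a defocusing potential $F$ of order $p$, a number $\lambda>1$ and a nowhere vanishing solution $U\in\cS^{-a}_\lambda$ of \eqref{NLS} on $\cH$, such that $B=\nabla^2F(U)$ is stable.
\end{thm}

Sections \ref{S5} and \ref{S6} use only this statement. From now on $\cM$ is the monodromy operator of $B=\nabla^2F(U)$, and $\cM_0$ is that of the free equation, with the same ratio $\lambda$.

\section{Linear stability on large tori}\label{S5}
A \emph{cubic torus of side $L$} is a quotient $\R^3/(L\,O\Z^3)$, with $O\in SO(3)$ and $L\ge1$. On such a torus, or on $\R^3$, let $Y$ be the space of functions for which
\[
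\|w\|_Y=\|w\|_{L^\infty}+\|\nabla^2w\|
\]
is finite. On a fixed torus this norm is equivalent to the $H^2$ norm. The Sobolev embedding and the Gagliardo--Nirenberg inequality $\|\nabla w\|_{L^4}^2\lesssim\|w\|_{L^\infty}\|\nabla^2w\|$ give, uniformly in $L$,
\begin{equation}\label{alg}
\|w\|_Y\lesssim\|w\|_{H^2},\qquad\|fw\|_Y\lesssim\|f\|_Y\|w\|_Y,\qquad\|fw\|_{H^2}\lesssim\|f\|_{H^2}\|w\|_Y .
\end{equation}
For $|t|\le2$ we have $\|e^{it\Delta}w-w\|_{H^2}\lesssim\|\nabla^2w\|$. Therefore
\begin{equation}\label{freeY}
\|e^{it\Delta}w\|_Y\le C\|w\|_Y\quad(|t|\le2),\qquad\|\Sigma_\mu w\|_Y\le\mu^{-a}\|w\|_Y\quad(\mu\ge1),
\end{equation}
the second bound being a direct computation. Note that $\Sigma_\mu$ multiplies the side of a torus by $\mu$.

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ for $|x|\le\frac18$ and to $0$ for $|x|\ge\frac14$. Put $\chi_L=\chi(\cdot/L)$. Functions supported in $\{|x|\le L/4\}$ are regarded as functions on $\R^3$ or on a cubic torus of side $L$. On such a torus we consider
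\begin{equation}\label{linL}
i\partial_tw+\Delta w=B_Lw,\qquad B_L=\nabla^2F(\chi_LU)=\chi_L^{p-1}B .
\end{equation}
The value $L=\infty$ stands for \eqref{lin} on $\R^3$. Since $B\in\cS^{-2}_\lambda$, we have $B_L\to B$ in $H^2(\R^3)$, locally uniformly in $t<0$. By \eqref{alg} and \eqref{freeY}, the propagator of \eqref{linL} is bounded on $Y$, uniformly in $L$, on compact intervals of negative times.

\begin{lem}\label{compact}
Let $I=[-1,t_1]$ with $t_1<0$. Let $w_j$ solve \eqref{linL} on $I$ with side $L_j\to\infty$, the value $L_j=\infty$ being allowed, and assume $\|w_j(-1)\|_Y\le1$. Then there is a solution $w\in C(I;Y(\R^3))$ of \eqref{lin} such that $\|w(-1)\|_Y\le1$ and, along a subsequence,
\[
B_{L_j}w_j\to Bw\qquad\text{in }L^1(I;H^2(\R^3)).
\]
\end{lem}

\begin{proof}
The functions $w_j$ are bounded in $C(I;Y)$, and their time derivatives are bounded in $C(I;L^2)$. So a subsequence converges in $C(I;L^2_{\rm loc}(\R^3))$ to a distributional solution $w$ of \eqref{lin}. We have $\|w(-1)\|_Y\le1$ and $w-w(-1)\in C(I;L^2)$. By uniqueness in $L^2$, $w$ is the solution in $C(I;Y)$ with this datum. The field $B$ can be approximated in $C(I;H^2)$ by compactly supported fields. In view of \eqref{alg}, it is therefore enough to prove that $(\nabla^2w_j)$ is precompact in $L^2(I\times\{|x|<\varrho\})$ for each $\varrho$.

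We use the following form of local smoothing. If the Fourier transform of $f$ is supported in $\{|\xi|\ge h\}$, then
\begin{equation}\label{smooth}
\int_I\int_{|x|<\varrho}|e^{it\Delta}f|^2\,dx\,dt\le C\varrho\Big(\frac1h+\frac1L\Big)\|f\|^2\qquad(L>2\varrho).
\end{equation}
To see this, take the axes of the torus as coordinate axes. After splitting $f$ into six pieces, we may assume that $\xi_1\ge h/2$ on its spectrum. We fix $x_1$ and use the Plancherel identity in $(x_2,x_3)$. The time frequencies $\xi_1^2$ are separated by at least $2\pi h/L$. For frequencies $\tau_l$ separated by at least $\gamma$, one has \cite{MV}
\[
\int_I\Big|\sum c_le^{i\tau_lt}\Big|^2dt\le C(1+\gamma^{-1})\sum|c_l|^2 .
\]
This gives \eqref{smooth} after integration over $|x_1|<\varrho$. When $L=\infty$ one uses the Plancherel identity in $t$ instead.

Now $\nabla^2w_j$ solves the free equation with a datum and a source that are bounded in $L^2$. By the Duhamel formula, the Minkowski inequality and \eqref{smooth}, its part with frequencies $|\xi|\ge h$ is $O((h^{-1}+L_j^{-1})^{1/2})$ in $L^2(I\times\{|x|<\varrho\})$. For fixed $h$, the remaining part is bounded in $H^1(I\times\{|x|<\varrho\})$, hence precompact in $L^2$. Since $h$ is arbitrary, the claim follows.
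\end{proof}

\begin{prop}\label{Ystab}
The spectral radius of $\cM$ on $Y(\R^3)/\cZ_0$ is less than one.
\end{prop}

\begin{proof}
The elements of $\cZ_0$ have negative degree, so they belong to $Y$. By Lemma \ref{compact} with $L_j=\infty$ and the Duhamel formula, $\cM^j-\cM_0^j$ is compact on $Y$ for every $j$. By \eqref{freeY}, $\|\cM_0^j\|_{Y\to Y}\le C\lambda^{-aj}$. So the essential spectral radius of $\cM$ on $Y/\cZ_0$ is less than one, and the spectral projection $P'$ for $\{|z|\ge1\}$ has finite rank.

Let $w\in X\cap Y$. Then $\cM^jw\to0$ in $X/\cZ_0$ by stability, and $\cM^j(1-P')w\to0$ in $Y/\cZ_0$. Hence the distance from $\cM^jP'w$ to $\cZ_0$ in $L^2$ of any ball tends to zero. For a large ball this distance is a norm on the range of $P'$. The eigenvalues of $\cM$ on this range have modulus at least one, so $P'w=0$.

The elements of $Y$ are uniformly continuous, so their mollifications converge to them in $Y$. These mollifications belong to $X$. Thus $X\cap Y$ is dense in $Y$, and $P'=0$.
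\end{proof}

\begin{prop}\label{torus}
For every $\eta>0$ there are $\mu\ge4$, which is a power of $\lambda$, and constants $C_1,L_1$ with the following property. Let $w$ solve \eqref{linL} on a cubic torus of side $L\ge L_1$, with $\|w(-1)\|_Y\le1$. Then there is $Z\in\cZ_0$ such that $\|Z(-1)\|_Y\le C_1$ and
\[
\big\|\Sigma_\mu w(-\mu^{-2})-\chi_{\mu L}Z(-1)\big\|_Y\le\eta .
\]
\end{prop}

\begin{proof}
Let $\eta'\in(0,1)$. By Proposition \ref{Ystab}, we can choose $\mu=\lambda^l\ge4$ such that $\mu^{-a}\le\eta'$ and $\cM^l$ has norm at most $\eta'$ on $Y/\cZ_0$. Put $t_1=-\mu^{-2}$ and $C_1=\|\cM^l\|_{Y\to Y}+1$.

Suppose that the conclusion fails for solutions $w_j$ on tori of sides $L_j\to\infty$. Let $w$ be given by Lemma \ref{compact}, and put
\[
d=-i\int_{-1}^{t_1}e^{i(t_1-t)\Delta}B(t)w(t)\,dt\in H^2(\R^3).
\]
Along the subsequence we have
\[
w_j(t_1)=e^{i(t_1+1)\Delta}w_j(-1)+\chi_{L_j}d+o(1)\qquad\text{in }H^2 .
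\]
Indeed, for a smooth compactly supported source, the Duhamel integral on the torus is the periodization of the one on $\R^3$, which is a Schwartz function. The general case follows by approximation in $L^1(I;H^2)$.

There is $Z\in\cZ_0$ with $\|\cM^lw(-1)-Z(-1)\|_Y\le\eta'$, and then $\|Z(-1)\|_Y\le C_1$. Moreover $\Sigma_\mu d=(\cM^l-\cM_0^l)w(-1)$. By \eqref{alg} and \eqref{freeY},
\[
\big\|\Sigma_\mu w_j(t_1)-\chi_{\mu L_j}Z(-1)\big\|_Y\le C\eta'+o(1),
\]
where $C$ does not depend on $\eta'$. This is a contradiction if $\eta'$ was chosen with $C\eta'<\eta$.
\end{proof}

\section{Nonlinear stability and blowup with positive probability}\label{S6}
Consider the group of transformations
\[
(gu)(t,x)=e^{i\theta}\kappa^{-a}u(t_0+\kappa^{-2}t,\,x_0+\kappa^{-1}Ox),
\]
where $\theta,t_0\in\R$, $x_0\in\R^3$, $O\in SO(3)$ and $\kappa>0$. We call $\kappa$ the \emph{factor} of $g$. Such a transformation maps solutions of \eqref{NLS} on a cubic torus of side $L$ to solutions on a cubic torus of side $\kappa L$. Since $U\in\cS_\lambda^{-a}$, the map $g\mapsto(gU)(-1)\in Y(\R^3)$ is smooth near the identity. The range of its differential at the identity is $\cZ_0$.

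Given $\varepsilon$ and $L_0$, we say that a solution $u$ of \eqref{NLS} on a cubic torus of side $L$ is \emph{trapped} if it is defined at time $-1$ and
\[
L\ge L_0,\qquad\|u(-1)-\chi_LU(-1)\|_Y<\varepsilon .
\]

\begin{prop}\label{trap}
There are positive constants $\varepsilon,L_0,\mu,C$ such that every trapped solution $u$ has the following properties. It exists on $[-1,t_*]$ for some $t_*\in[-\frac12,0)$, and $C^{-1}\le\|u(t)\|_{L^\infty}\le C$ on this interval. Moreover $gu$ is trapped for some $g$ with factor in $[2,2\mu]$, and the time $-1$ for $gu$ corresponds to the time $t_*$ for $u$.

This remains true, with the same $U$ and the same constants, if $F$ is replaced in \eqref{NLS} by a defocusing potential $\widetilde F$ of order $p$ that is close enough to $F$ in $C^3$ of the unit sphere.
\end{prop}

\begin{proof}
We treat $\widetilde F$ directly. Below, $o(1)$ denotes a quantity that tends to zero as $L\to\infty$ and $\widetilde F\to F$, all other parameters being fixed. The function $w=u-\chi_LU$ solves
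\begin{equation}\label{pert}
i\partial_tw+\Delta w=B_Lw+\mathcal R+\mathcal E,
\end{equation}
where
\begin{align*}
\mathcal R&=\int_0^1(1-s)\nabla^3F(\chi_LU+sw)[w,w]\,ds,\\
\mathcal E&=(\chi_L^p-\chi_L)\nabla F(U)-2\nabla\chi_L\cdot\nabla U-U\Delta\chi_L+(\nabla\widetilde F-\nabla F)(u).
\end{align*}
Let $t$ stay in a compact interval of negative times, and suppose $\|w\|_Y\le1$. Since $F\in C^6$, we have $\|\mathcal R\|_Y\le C\|w\|_Y^2$. The first three terms of $\mathcal E$ are $O(L^{-2-a})$ in $Y$, so $\|\mathcal E\|_Y=o(1)$. The Duhamel formula, the Gronwall lemma and a continuity argument now give two facts.
\begin{itemize}
\item[(i)] There is $C_2\geq1$, depending only on $F$ and $U$, such that if $t'\in[-2,-\frac12]$ and $\|w(t')\|_Y$ is small, then $u$ exists on $[-2,-\frac12]$ and $\|w(t)\|_Y\le C_2\|w(t')\|_Y+o(1)$ there.
\item[(ii)] Let $\mu\geq4$ and $\|w(-1)\|_Y<\varepsilon$, with $\varepsilon$ small depending on $\mu$. Then $u$ exists on $[-1,-\mu^{-2}]$. On this interval, $w$ differs from the solution of \eqref{linL} with the same datum by at most $C_\mu\varepsilon^2+o(1)$ in $Y$.
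\end{itemize}

Take $\eta=1/(4C_2)$, and let $\mu$ be given by Proposition \ref{torus}. Let $u$ be trapped, and put $v(t)=\Sigma_\mu u(\mu^{-2}t)$. The solution $U$ is invariant under this dilation. So (ii) and Proposition \ref{torus} give $Z\in\cZ_0$, of size $O(\varepsilon)$, such that
\[
\|v(-1)-\chi_{\mu L}(U+Z)(-1)\|_Y\le\eta\varepsilon+C_\mu\varepsilon^2+o(1).
\]
There is a transformation $h$, at distance $O(\varepsilon)$ from the identity, such that $(hU-U-Z)(-1)$ is $O(\varepsilon^2)$ in $Y$. The implied constants depend on $\mu$. Let $u'=h^{-1}v$. This solution lives on a cubic torus of side $L'\in[\frac12\mu L,2\mu L]$, and the time $-1$ for $v$ corresponds to a time $t'=-1+O(\varepsilon)$ for $u'$. Since $\chi$ is radial, $h^{-1}$ turns the cutoff $\chi_{\mu L}$ into a translate of $\chi_{L'}$ by a vector of size $O(\varepsilon)$. This translate differs from $\chi_{L'}$ by $o(1)$ in $Y$. Hence
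\[
\|u'(t')-\chi_{L'}U(t')\|_Y\le2\eta\varepsilon+C'_\mu\varepsilon^2+o(1).
\]
By (i), the solution $u'$ exists on $[-2,-\frac12]$ and
\[
\|u'(-1)-\chi_{L'}U(-1)\|_Y\le\tfrac12\varepsilon+C_2C'_\mu\varepsilon^2+o(1).
\]
We choose first $\varepsilon$, and then $L_0$ and the neighborhood of $F$, so that the right side is less than $\varepsilon$. Then $u'$ is trapped. The time $-1$ for $u'$ corresponds to $t_*=-\mu^{-2}(1+O(\varepsilon))$ for $u$. The bounds on $\|u(t)\|_{L^\infty}$ follow from (i) and (ii), after decreasing $\varepsilon$ if necessary, because $U(t,0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\mu_0\ge1$ with $2\pi\mu_0\ge L_0$, let
\[
\cU_{\mu_0}=\big\{u_0\in H^2(\T^3):\ \|\Sigma_{\mu_0}u_0-\chi_{2\pi\mu_0}U(-1)\|_Y<\varepsilon\big\}.
\]
This set is open in $H^2$ and contains smooth functions. Let $\cU$ be the union of these sets.

If $u_0\in\cU_{\mu_0}$, the solution $t\mapsto\Sigma_{\mu_0}u(\mu_0^{-2}(t+1))$ is trapped. We apply Proposition \ref{trap} repeatedly. In the original variables we obtain scales $\mu_j$ and times $0=t_0<t_1<\cdots$, with $u$ defined on each $[t_j,t_{j+1}]$, such that
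\[
2\le\frac{\mu_{j+1}}{\mu_j}\le2\mu,\qquad\frac12\mu_j^{-2}\le t_{j+1}-t_j\le\mu_j^{-2},\qquad C^{-1}\mu_j^a\le\|u(t)\|_{L^\infty}\le C\mu_j^a\ \text{ on }[t_j,t_{j+1}].
\]
So the times $t_j$ increase to a limit $T\le\frac43\mu_0^{-2}$, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. Thus $T=T(u_0)$. On $[t_j,t_{j+1}]$, the quantity $T-t$ is comparable to $\mu_j^{-2}$. Since $a/2=1/(p-1)$, this proves \eqref{m1}.

For $s\ge2$, the set $\cU_{\mu_0}\cap H^s$ is open and non-empty in $H^s$. It therefore has positive measure for any measure with full support. Taking $\mu_0$ large gives \eqref{m2}. For $\alpha>\frac72$, the law of \eqref{gauss} is a centered Gaussian measure on $H^2$ with injective covariance, so it has full support.

To prove \eqref{m3}, fix $\varrho$ so large that $\|(1-\chi_{\varrho'})U(-1)\|_{Y(\R^3)}<\varepsilon/4$ for all $\varrho'\ge\varrho$. Given a smooth function $f$ on $\T^3$, set
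\[
u_0(x)=f(x)+\mu_0^a\big(\chi_\varrho U(-1)\big)(\mu_0x).
\]
By \eqref{freeY}, $\|\Sigma_{\mu_0}f\|_Y\to0$ as $\mu_0\to\infty$. So $u_0\in\cU_{\mu_0}$ for large $\mu_0$. On the other hand, $\|u_0-f\|_{H^s}\le C\mu_0^{s-s_c}$ for $s\ge0$.

Finally, \eqref{m4} follows from the last assertion of Proposition \ref{trap}.
\end{proof}

\section{Potentials close to the pure power}\label{S7}
We use the following result of Buck, Carballeira, G\'omez-Serrano and Shi \cite[Sections 2 and 3]{BCGS}. For $p=27$ there are $\Omega\in\R$ and a smooth, radial, nowhere vanishing solution $Q:\R^3\to\C$ of
\[
\Delta Q-|Q|^{p-1}Q+\Omega Q+\frac i2\big(aQ+x\cdot\nabla Q\big)=0
\]
with a pure slow tail. This means that $Q$ has an asymptotic expansion to all orders
\[
Q(x)\sim|x|^{-a+2i\Omega}\sum_{j\ge0}c_j|x|^{-2j}\qquad(|x|\to\infty),\qquad c_0\neq0 .
\]
By the radial equation, all the derivatives of $Q$ have at most polynomial growth. So, by interpolation, the expansion can be differentiated. It follows that
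\[
\psi(t,x)=(-t)^{-\frac a2+i\Omega}\,Q\big(x/\sqrt{-t}\big)
\]
extends to a smooth, nowhere vanishing solution of $i\partial_t\psi+\Delta\psi=|\psi|^{p-1}\psi$ on $\cH$. We choose $\lambda>1$ with $\lambda^{2i\Omega}=1$, so that $\psi\in\cS_\lambda^{-a}$.

\begin{proof}[Proof of Theorem \ref{near}]
Let $(U',\Phi')$ and $U'_\varepsilon$ be the fields constructed in the proof of Proposition \ref{field} for this $\lambda$, and let $N'=(i\partial_t+\Delta)U'$. For a small $\eta>0$, put
\[
U_\varepsilon=(\psi,\eta U'_\varepsilon),\qquad U=U_0,\qquad\Phi=\frac{|\psi|^{p+1}}{p+1}+\eta^2\Phi' .
\]
The identities \eqref{bal} are additive under direct sums. So these fields have all the properties listed in Proposition \ref{field}. Proposition \ref{stable} gives $n$, $\ell$ and stable fields $B_\varepsilon$, which depend on $\eta$. We extend all fields by zero components to $\C^n$. By Sections \ref{S5} and \ref{S6}, Theorem \ref{main} holds for every defocusing potential with the $2$-jet $(\Phi,N_\varepsilon,B_\varepsilon)$ along $U_\varepsilon$, where $N_\varepsilon=(i\partial_t+\Delta)U_\varepsilon$ and $\varepsilon$ is small. It remains to find such a potential close to $F_*(z)=|z|^{p+1}/(p+1)$ in $C^1$ of the unit sphere.

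{\bfseries Step 1: the $1$-jet along $U$.} Write $z=(z_1,z')$ and $v=z'/z_1$. Where $z_1\neq0$, a function $F$ satisfying \eqref{hom} has the form $|z_1|^{p+1}f(v)$. The potential $F_*$ corresponds to $f_*(v)=(1+|v|^2)^{(p+1)/2}/(p+1)$.

The map $V=U'/\psi$ is an embedding of $\cH/D_\lambda$ that does not depend on $\eta$. By the first two identities in \eqref{bal}, the conditions $F(U)=\Phi$ and $\nabla F(U)=N_0$ amount to
\[
f(\eta V)=\frac\Phi{|\psi|^{p+1}},\qquad\nabla f(\eta V)=\frac{\eta N'}{|\psi|^{p-1}\psi}.
\]
We look for $f$ in the form $f(v)=f_*(v)+\eta^2g_\eta(v/\eta)$. The conditions become
\[
g_\eta(V)=\frac{\Phi'}{|\psi|^{p+1}}-\frac{f_*(\eta V)-f_*(0)}{\eta^2},\qquad\nabla g_\eta(V)=\frac{N'}{|\psi|^{p-1}\psi}-\frac{\nabla f_*(\eta V)}\eta .
\]
The right sides are bounded in $C^\infty(\cH/D_\lambda)$ as $\eta\to0$. By the third identity in \eqref{bal}, the tangential part of the prescribed gradient is the differential of the prescribed value. We extend these data as an affine function of the normal variable in a fixed tubular neighborhood of the image of $V$, and we multiply by a fixed cutoff. The auxiliary components enter only through a cutoff of their Euclidean norm. So $g_\eta$ has support in a fixed ball and is bounded in $C^1$, uniformly in $\eta$ and $n$. We obtain a defocusing potential $F^\eta$ with
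\[
F^\eta(U)=\Phi,\qquad\nabla F^\eta(U)=N_0,\qquad\|F^\eta-F_*\|_{C^1(|z|=1)}\le C\eta .
\]

{\bfseries Step 2: the $2$-jet along $U_\varepsilon$.} Now $\eta$, $n$ and $\ell$ are fixed, and constants may depend on them. We have $N_\varepsilon-\nabla F^\eta(U_\varepsilon)=O(\varepsilon)$ on $\cH/D_{\lambda^\ell}$. The derivative $\partial_\varepsilon U_\varepsilon$ at $\varepsilon=0$ lies in the component that carries $e^{i\sigma/\ell}$, where $N_0$ vanishes. Hence $\Phi-F^\eta(U_\varepsilon)=O(\varepsilon^2)$.

Let $\mathcal K_\varepsilon\subset\C P^{n-1}$ be the image of $U_\varepsilon$. As $\varepsilon\to0$, its parametrization converges smoothly to an $\ell$-fold covering of $\mathcal K_0$. The component $\varepsilon e^{i\sigma/\ell}$ keeps distinct sheets at a distance at least $|\varepsilon|/C$ from each other. So, for a small constant $\gamma>0$, formula \eqref{Floc} with the data $(U_\varepsilon,\Phi,N_\varepsilon,B_\varepsilon)$ defines a function $F_{\rm loc}$ over the $\gamma|\varepsilon|$-neighborhood of $\mathcal K_\varepsilon$. Here the data are extended across the boundary smoothly in $\varepsilon$. The second derivatives of $F_{\rm loc}$ on the unit sphere are bounded uniformly in $\varepsilon$. By Taylor's formula, over this neighborhood,
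\[
|F_{\rm loc}-F^\eta|\le C\varepsilon^2,\qquad|\nabla(F_{\rm loc}-F^\eta)|\le C|\varepsilon|\qquad(|z|=1).
\]
Let $\varphi:\C P^{n-1}\to[0,1]$ be smooth, supported in this neighborhood, equal to $1$ near $\mathcal K_\varepsilon$, and such that $|\nabla\varphi|\le C/|\varepsilon|$. Then
\[
F=F^\eta+\varphi\,(F_{\rm loc}-F^\eta)
\]
is a defocusing potential with the required $2$-jet, and $\|F-F^\eta\|_{C^1(|z|=1)}\le C|\varepsilon|$. We choose $\eta$ small and then $\varepsilon\ne0$ small. By homogeneity, $|\nabla F(z)-\nabla F_*(z)|\le\delta|z|^p$ for all $z$.
\end{proof}

\begin{rmq}
The value $p=27$ enters only through the existence of $\psi$. Theorem \ref{near} holds for every $p>5$ for which the scalar equation has a smooth, nowhere vanishing, self-similar solution on $\cH$.
\end{rmq}

\end{document}
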